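\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\MI}{\M_{\cI}}
\newcommand{\prof}{\textnormal{\textsf{profit}}}
\newcommand{\gft}{\mathrm{GFT}}

\title{The Sample Complexity of Private Learning in Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broker wants to learn, from sampled valuations, a truthful mechanism for trade between a seller and a buyer, while keeping the sample $\eps$-differentially private. For $\sigma$-smooth distributions, Di Gregorio, Fusco, Leonardi and Schwiegelshohn showed that $\tilde O(1/(\sigma\eps\alpha^2))$ samples suffice to come within $\alpha$ of the optimal profit. We determine the sample complexity up to a constant factor, in all parameters at once. With failure probability $\beta$, it is
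\[
\Theta\left(\frac{\log^{3/2}(1/\alpha)+\log(1/\beta)}{\alpha^2}+\frac1{\eps\alpha^2}+\frac{\log(1/(\sigma\beta))}{\eps\alpha}\right).
\]
The upper bound comes from a polynomial-time algorithm that does not need to know $\sigma$.

The first term is the exact sample complexity without privacy, even for arbitrary distributions. It implies that the minimax regret of the stochastic online problem is $\Theta(\sqrt T\log^{3/4}T)$. These exponents arise from a connection with random up-right matching. We also give matching bounds for the gain from trade.
\end{abstract}

\section{Introduction}

In bilateral trade, a broker stands between a seller who owns a good and a buyer who wants it \cite{MS83}. Each agent has a private valuation, and the broker must run a mechanism that is dominant-strategy incentive compatible (DSIC) and individually rational (IR). The broker may aim at its own \emph{profit}, or at the \emph{gain from trade} subject to budget balance. In the learning version of the problem, the valuations come from an unknown and possibly correlated distribution, and the broker only holds a sample.

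A mechanism fitted to a sample can reveal the valuations in it. For this reason, Di Gregorio, Fusco, Leonardi and Schwiegelshohn \cite{DFLS26} asked for learning algorithms that are $\eps$-differentially private. They proved that no sample size suffices for all distributions, and then turned to $\sigma$-smooth ones, whose density is at most $1/\sigma$. Their main theorem gives a private algorithm that, with probability $1-\beta$, comes within $\alpha$ of the optimal profit using
\begin{equation}\label{eq:old}
O\left(\frac{\log^2(1/(\alpha\sigma))}{\sigma\alpha^2}+\frac{\log(1/\beta)}{\alpha^2}+\frac{\log(1/\beta)}{\sigma\eps\alpha^2}\right)
\end{equation}
samples. To our knowledge this is the best known upper bound, and the best known lower bound is the non-private $\Omega(1/\alpha^2)$. This leaves three questions. Is the factor $1/\sigma$ needed? Must $1/\eps$ multiply $1/\alpha^2$? Is any logarithm in $\alpha$ needed? We answer all three.

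\subsection{Our Results}

The following bounds hold for every $\eps>0$, every $\beta\le1/4$ and every sufficiently small $\alpha$.
\begin{itemize}
\item For profit maximization, and $\sigma$ at most any fixed constant below $1$, the sample complexity of private learning is
\begin{equation}\label{eq:main}
\Theta\left(\frac{\log^{3/2}(1/\alpha)+\log(1/\beta)}{\alpha^2}+\frac1{\eps\alpha^2}+\frac{\log(1/(\sigma\beta))}{\eps\alpha}\right).
\end{equation}
This is our main result (Theorems~\ref{thm:lower} and~\ref{thm:upper}).
\item For gain-from-trade maximization and $\sigma\le1/2$, it is $\Theta\big(\frac{\log(1/\beta)}{\alpha^2}+\frac{\log(1/(\alpha\sigma\beta))}{\eps\alpha}\big)$ (Theorem~\ref{thm:gft}). This removes a logarithm from the first term of the bound in \cite{DFLS26} and adds a matching lower bound.
\end{itemize}

\paragraph{Discussion on Tightness} No logarithms are hidden in \eqref{eq:main}. Compared with \eqref{eq:old}, the dependence on $1/\sigma$ falls from linear to logarithmic, and it moves to a term of lower order in $\alpha$. In particular, smoothness does not affect the sample complexity as long as $\sigma\ge e^{-1/\alpha}$. The term $1/(\eps\alpha^2)$ is needed even for constant $\sigma$, so privacy costs more for profit than for gain from trade. Some restriction on $\sigma$ is unavoidable, since the only $1$-smooth distribution is the uniform one.

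\paragraph{Implementability} The algorithm for profit takes only $\alpha$ and $\eps$ as parameters. On $n$ samples it performs $O(n\log n+\alpha^{-2})$ operations on real numbers. Its analysis uses smoothness only through the two marginals (Remark~\ref{rem:marginals}).

\paragraph{Learning Without Privacy} For arbitrary distributions, \cite{DDFS25} located the non-private sample complexity and the stochastic minimax regret up to polylogarithmic factors. We find these factors: the former is the first term of \eqref{eq:main}, and the latter is $\Theta(\sqrt T\log^{3/4}T)$ (Theorem~\ref{thm:nonprivate}).

\subsection{Technical Challenges}

The algorithm of \cite{DFLS26} runs the exponential mechanism over the mechanisms drawn on a fixed grid of step about $\alpha\sigma$. There are $\exp(\Theta(1/(\alpha\sigma)))$ of them, and this is the source of the term $1/(\sigma\eps\alpha^2)$.

\paragraph{A Private Grid} A grid with $m=O(1/\alpha)$ lines is enough, provided each row and column is both thin and light. We find such a grid with a continuous version of the private partition procedure of \cite{DNRR15}. This is the only step that uses smoothness.

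\paragraph{Uniform Convergence Is Too Slow} If the distribution is concentrated along an increasing curve, mechanisms can include or exclude about $m$ heavy cells independently. Empirical profits then err by about $\sqrt{m/n}$, which would force $n\approx1/\alpha^3$. The chaining argument of \cite{DDFS25} gets around this obstacle at the price of extra logarithms, and we need a lossless replacement.

\paragraph{A Flow Spreads the Surplus} Profit is surplus minus the rents left to the agents. The surplus may be concentrated, but the expected rents are always spread out. We route surplus into rents by a maximum flow, which is used only in the analysis. It splits the profit into a spread-out part and a nonnegative remainder. The first part converges uniformly, at the rate $\log^{3/4}(n)/\sqrt n$ of up-right matching. The mean of the remainder is at most the suboptimality of the mechanism, so a constant-factor estimate of it is enough.

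\paragraph{Hard Instances} We construct a nearly uniform distribution with a square in which every choice of boundary is optimal. Random perturbations in this square turn profit maximization into a discrepancy problem. A learner with few samples can exploit only a small part of the discrepancy.

\subsection{Related Works}

\paragraph{Learning in Bilateral Trade} Regret minimization for the gain from trade is studied in \cite{CCCFL24}. For profit over all DSIC and IR mechanisms, regret $\tilde O(\sqrt T)$ is known in the stochastic setting, through a data-dependent discretization \cite{DDFS25}, and against a smooth adversary \cite{DDFS26}. The recent papers \cite{BDFL26,CLM26} concern posted prices with one-bit feedback, and \cite{SLW26} concerns the second-best gain from trade. Their benchmarks differ from ours, and they do not consider privacy.

\paragraph{Differential Privacy} Private quantiles were used to learn single-item auctions with independent bidders in \cite{YXKM25}. Our privacy lower bounds use packing \cite{HT10} and a private form of Assouad's method \cite{ASZ21}. The efficient implementation of the exponential mechanism \cite{MT07} follows \cite{DFLS26}, where it is adapted from \cite{TW03}.

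\paragraph{Matchings and Flows} The up-right matching theorem is due to Shor \cite{Shor86}, Leighton and Shor \cite{LS89}, and Rhee and Talagrand \cite{RT88}; a shorter proof of the upper bound is in \cite{CS91}. The reduction from maximum-weight closed sets to minimum cuts is Picard's \cite{Picard76}.

\section{Preliminaries}

A valuation is a pair $v=(x,y)\in[0,1]^2$, where $x$ belongs to the seller and $y$ to the buyer. Logarithms are natural. By \emph{signs} we mean independent uniform $\pm1$ variables, always denoted by $\xi$. The standard inequalities that we use are collected in Appendix~\ref{app:tools}.

\subsection{Characterization of DSIC Mechanisms}

A point $(x',y')$ is \emph{north-west} of $(x,y)$ if $x'\le x$ and $y'\ge y$. A region is \emph{monotone} if it contains every point north-west of one of its points. A DSIC and IR mechanism that moves no money without trade is described by the monotone region $A$ on which it trades \cite{Myerson81,DDFS25}. For $v\in A$, the buyer pays $\inf\{t:(x,t)\in A\}$ and the seller receives $\sup\{t:(t,y)\in A\}$. We identify mechanisms with monotone Borel regions, and denote their family by $\M$.\footnote{In \cite{DFLS26} regions are taken to be closed. Under a smooth distribution, taking the closure does not change the expected profit.} The broker's profit lies in $[-1,1]$ and equals
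\begin{equation}\label{eq:rent}
\prof(A,v)=(y-x)\one_A(v)-r(A,v),\qquad r(A,v)=\int_0^y\one_A(x,t)\,dt+\int_x^1\one_A(t,y)\,dt .
\end{equation}
We call $(y-x)\one_A(v)$ the \emph{surplus} and $r(A,v)$ the \emph{rent}. The formula for $r$ makes sense for every Borel set, and $r(\cdot,v)$ is a measure of total mass at most $2$. By \eqref{eq:rent}, intersecting $A$ with $\{y\ge x\}$ never decreases the profit.

\subsection{The Learning Task}

For a distribution $\cD$ on $[0,1]^2$, let $\Pi(A)=\E_{v\sim\cD}\,\prof(A,v)$, and let $\hat\Pi(A)$ be the average profit on a sample. The \emph{loss} of $A$ is $\sup_{\M}\Pi-\Pi(A)$. An algorithm is \emph{$(\alpha,\beta)$-optimal} on $\cD$ if, given $n$ i.i.d.\ samples from $\cD$, its output has loss at most $\alpha$ with probability at least $1-\beta$. A distribution is \emph{$\sigma$-smooth} if it has a density bounded by $1/\sigma$. The sample complexity is the least $n$ for which one algorithm is $(\alpha,\beta)$-optimal on all distributions of the class considered.

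\subsection{Differential Privacy}

An algorithm is \emph{$\eps$-private} if changing one entry of its input changes the probability of any set of outputs by a factor of at most $e^\eps$ \cite{DMNS06}. Suppose that each element of a finite set $\mathcal Y$ has a score $f$ that is an average over the $n$ entries of values in $[-1,1]$. The \emph{exponential mechanism} \cite{MT07} picks an element with probability proportional to $e^{\eps nf/4}$. It is $\eps$-private, and with probability at least $1-\beta$ the score of its output is at least
\begin{equation}\label{eq:em}
\max_{\mathcal Y}f-\frac4{\eps n}\log\frac{|\mathcal Y|}\beta .
\end{equation}
For the lower bounds we use the next standard lemma, proved in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:testing}
Let $\cD_1,\dots,\cD_N$, with $N\ge2$, be distributions such that no output has loss at most $\alpha$ on two of them. Suppose that an algorithm with $n$ samples is $(\alpha,\beta)$-optimal on all of them, where $\beta\le1/4$.
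\begin{enumerate}
\item[(a)] We have $n\ge\log(1/\beta)/(5\,\mathrm{KL}(\cD_1\|\cD_2))$.
\item[(b)] If the algorithm is $\eps$-private and all pairwise total variation distances are at most $\gamma$, then $n\ge\log(N/\beta)/(12\eps\gamma)$.
\end{enumerate}
\end{lemma}

\subsection{Up-Right Matching}

Give random signs to $n$ independent uniform points $Z_1,\dots,Z_n$ of the unit square. Match as many minus points as possible to distinct plus points lying above them and to their right. The up-right matching theorem states that the expected number of unmatched points is $\Theta(\sqrt n\log^{3/4}n)$ \cite{Shor86,LS89,RT88}; see \cite{CS91} for this formulation.

By the defect form of Hall's theorem, the number of unmatched minus points is the largest excess of minus over plus points in a set that is closed upwards and to the right. By symmetry, unmatched plus points have the same expected number. Reflecting the square and flipping the signs gives the following form of the theorem.

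\begin{proposition}[Up-right matching]\label{prop:matching}
Let $\rho(n)=\E\max_{A\in\M}\sum_{k=1}^n\xi_k\one_A(Z_k)$. There are constants $c_0,C_0>0$ such that, for all $n\ge1$,
\[
c_0\sqrt n\log^{3/4}(en)\le\rho(n)\le C_0\sqrt n\log^{3/4}(en).
\]
\end{proposition}

We need a version of the lower bound on a grid, and a smaller bound for rents. Both are proved in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:grid}
Divide the unit square into $m^2$ equal squares $c$, and let $R_m=\E\max_A\sum_{c\subseteq A}\xi_c$, where $A$ ranges over monotone unions of squares. There is $c_1>0$ such that $R_m\ge c_1m\log^{3/4}m$ for all large $m$.
\end{lemma}

\begin{lemma}\label{lem:rent}
For any fixed valuations $v_1,\dots,v_n$, we have $\E\sup_{A\in\M}\big|\sum_k\xi_k\,r(A,v_k)\big|\le4\sqrt n$.
\end{lemma}

\section{Profit Maximization}

Section~\ref{sec:lower} proves the lower bound in \eqref{eq:main}. Sections~\ref{sec:grids} and~\ref{sec:conv} show how to learn on a suitable grid, for any distribution. Section~\ref{sec:partition} finds such a grid privately, and Section~\ref{sec:alg} assembles the algorithm.

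\subsection{Lower Bounds for Smooth Distributions}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Fix $\sigma_0<1$. There is $\alpha_0>0$ such that the following holds for all $\alpha\le\alpha_0$, $\beta\le1/4$, $\sigma\le\sigma_0$ and $\eps>0$. If an algorithm with $n$ samples is $(\alpha,\beta)$-optimal for profit on every $\sigma$-smooth distribution, then
\[
n=\Omega\left(\frac{\log^{3/2}(1/\alpha)+\log(1/\beta)}{\alpha^2}\right).
\]
If the algorithm is also $\eps$-private, then $n=\Omega\big(\frac1{\eps\alpha^2}+\frac{\log(1/(\sigma\beta))}{\eps\alpha}\big)$. The hidden constants depend only on $\sigma_0$.
\end{theorem}

We may assume that the output $\hat A$ of the algorithm lies in $\{y\ge x\}$, since intersecting with this set preserves privacy and does not increase the loss.

\paragraph{A distribution with many optimal mechanisms} Fix $h\in(0,1/40]$ and $\theta\in(0,1/2]$ with $\big(\frac{1+4h}{1-4h}\big)^2+\theta\le1/\sigma_0$. Let $J=[\frac34-h,\frac34+h]$, and define a continuous survival function on $[0,1]$ by
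\[
G(t)=\frac{1/16-h^2}{t-1/2}\quad\text{for }t\in J,\qquad G(t)=1-t\quad\text{otherwise}.
\]
Its density $g$ lies between $\frac{1-4h}{1+4h}$ and $\frac{1+4h}{1-4h}$. Its virtual value $\phi(t)=t-G(t)/g(t)$ equals $1/2$ on $J$ and $2t-1$ elsewhere, so it is nondecreasing. Let $\cD_0$ have density $f_0(x,y)=g(1-x)g(y)\in[\frac23,\frac32]$. By \eqref{eq:rent} and Fubini's theorem, the expected profit under $\cD_0$ is
\[
\Pi_0(A)=\int_A\Phi f_0,\qquad \Phi(x,y)=\phi(y)+\phi(1-x)-1 .
\]
The function $\Phi$ is nondecreasing towards the north-west, and it vanishes on the square $B=(1-J)\times J$, of side $L=2h\le1/20$. It is positive at every point outside $B$ that is north-west of a point of $B$. It is negative directly below $B$ and directly to its right. So for every $A\in\M$ the region
\[
A^B=\{\Phi>0\}\cup(A\cap B)
\]
is monotone and optimal for $\cD_0$, and
\begin{equation}\label{eq:45}
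\prof(A^B,v)\ge\tfrac12-2h\ge0.45\qquad\text{for all }v\in A\cap B .
\end{equation}
Also $A^B\subseteq\{y>x\}$, because $|\phi(t)-(2t-1)|\le2h$.

\paragraph{Perturbations} Given $u:B\to[-\theta,\theta]$, define $\cD_u$ by adding $u(x,y)$ to $f_0$ at each $(x,y)\in B$ and subtracting the same amount at the mirror point $(y,x)$. The new density lies in $[1/6,1/\sigma_0]$, so $\cD_u$ is $\sigma$-smooth. The mirror points are below the diagonal. Hence a region $A\subseteq\{y\ge x\}$ has expected profit $\Pi_0(A)+\Delta_u(A)$, where $\Delta_u(A)=\int_Bu(v)\,\prof(A,v)\,dv$. As every $A^B$ maximizes $\Pi_0$, we get
\begin{equation}\label{eq:loss}
\text{loss of $\hat A$ on $\cD_u$}\ \ge\ \sup_{A\in\M}\Delta_u(A^B)-\Delta_u(\hat A).
\end{equation}

In the next two claims, $B$ is divided into $m^2$ equal squares, and $u=\theta\xi_c$ on some or all of the squares $c$. We write $\pi_c(A)\in[-1,1]$ for the mean profit of $A$ at a uniform point of $c$, and $\omega=\theta L^2/m^2$. Thus $\Delta_u(A)=\omega\sum_c\xi_c\pi_c(A)$. Probabilities are over the signs, the sample and the coins of the algorithm.

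\begin{claim}\label{cl:log}
There are constants $\zeta,c_2>0$ such that the following holds for all large $m$. Let $u=\theta\xi_c$ on every square $c$. Then any algorithm with $n\le\zeta m^2$ samples has loss at least $c_2\log^{3/4}(m)/m$ on $\cD_u$ with probability at least $1/2$.
\end{claim}
\begin{proof}
Put $\Lambda=c_1m\log^{3/4}m$. We first bound $V=\sup_A\sum_c\xi_c\pi_c(A^B)$ from below. If $A\cap B$ is a union of squares, then $\pi_c(A^B)=w_c\one\{c\subseteq A\}-\E\,r(A^B,Z_c)$, where $w_c\ge0.45$ is the mean of $y-x$ on $c$ and $Z_c$ is uniform in $c$. The contraction principle, Jensen's inequality and Lemma~\ref{lem:rent} give $\E V\ge0.45R_m-4m$. Flipping one sign changes $V$ by at most $2$, so $V$ has variance at most $m^2$. By Lemma~\ref{lem:grid} and Chebyshev's inequality, $V\ge0.4\Lambda$ with probability $1-o(1)$.

We now turn to the algorithm. Say that a sample \emph{hits} $c$ if it falls in $c$ or in its mirror image, and let $H$ be the set of squares that are hit. The probability of hitting $c$ does not depend on $\xi$ and is at most $3L^2/m^2\le1/m^2$. So $H$ is independent of $\xi$. Given $H$, the signs outside $H$ are also independent of $\hat A$. Hence $\sum_{c\notin H}\xi_c\pi_c(\hat A)$ has second moment at most $m^2$, and it is at most $0.1\Lambda$ with probability $1-o(1)$.

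The rest of the sum is at most $V_H=\sup_A\sum_{c\in H}\xi_c\pi_c(A)$, which is nonnegative. We can couple $H$ with independent uniform points $Z_1,\dots,Z_n$ of $B$ so that every square of $H$ contains one of them. Given the squares in which the points fall, the first point in $c$ is uniform in $c$. Apply Jensen's inequality to these first points, and then add the remaining points by contraction. This gives
\[
\E V_H\le\E\sup_A\sum_{k=1}^n\xi_k\,\prof(A,Z_k)\le\rho(n)+4\sqrt n ,
\]
where the last step uses \eqref{eq:rent}, contraction with the weights $y-x\in[0,1]$, and Lemma~\ref{lem:rent}. By Proposition~\ref{prop:matching}, the right side is at most $\Lambda/40$ if $\zeta$ is small. Then $V_H\le0.1\Lambda$ with probability at least $3/4$. On the three events together, \eqref{eq:loss} is at least $0.2\,\omega\Lambda=0.2\,c_1\theta L^2\log^{3/4}(m)/m$.
\end{proof}

\begin{claim}\label{cl:assouad}
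Let $m\ge1000$. Let $u=\theta\xi_c$ on the $m$ squares along the increasing diagonal of $B$, and $u=0$ elsewhere. Then any $\eps$-private algorithm with $n\le m^2/\eps$ samples has loss larger than $\theta L^2/(20m)$ on $\cD_u$ with probability at least $1/2$.
\end{claim}
\begin{proof}
Let $A$ consist of the points north-west of some diagonal square with $\xi_c=1$. It meets the other diagonal squares in a null set. Except with probability $e^{-m/18}$, at least $m/3$ signs are positive, and then $\Delta_u(A^B)\ge0.15\,\omega m$ by \eqref{eq:45}.

Flipping one sign moves $\cD_u$ by $2\theta L^2/m^2\le1/(400m^2)$ in total variation. So the two samples can be coupled to differ in at most $n/(400m^2)$ entries in expectation. Each changed entry moves the law of $\hat A$ by at most $1-e^{-\eps}\le\eps$ in total variation. Hence the flip moves that law by at most $1/400$. For $c\ne d$, conditioning on all signs but $\xi_c$ gives $\E[\xi_c\xi_d\pi_c(\hat A)\pi_d(\hat A)]\le1/400$. Therefore $Y=\sum_c\xi_c\pi_c(\hat A)$ satisfies $\E Y^2\le m+m^2/400$, and $\Prb(Y\ge m/10)\le100/m+1/4$. With probability at least $1/2$, then, \eqref{eq:loss} exceeds $0.05\,\omega m=\theta L^2/(20m)$.
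\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It is enough to prove each term separately.

\emph{The terms $\log^{3/2}(1/\alpha)/\alpha^2$ and $1/(\eps\alpha^2)$.} Take $m=\lfloor c_2\log^{3/4}(1/\alpha)/(2\alpha)\rfloor$ in Claim~\ref{cl:log}. For small $\alpha$ we have $m\ge1/\alpha$, so the loss in the claim is at least $2\alpha$. This forces $n>\zeta m^2$. Likewise, Claim~\ref{cl:assouad} with $m=\lfloor\theta L^2/(20\alpha)\rfloor$ forces $n>m^2/\eps$ for a private algorithm.

\emph{The terms in $\beta$.} Take the constant perturbations $u=\pm\gamma$, with $\gamma=5\alpha/L^2\le\theta$, and let $X=\int_B\prof(\hat A,v)\,dv$. By \eqref{eq:45} and \eqref{eq:loss}, the two losses are at least $\gamma(0.45L^2-X)$ and $\gamma X$. Their sum exceeds $2\alpha$, so Lemma~\ref{lem:testing} applies. The total variation distance is $2\gamma L^2=10\alpha$. The KL divergence is at most the $\chi^2$ divergence, which is at most $48L^2\gamma^2=O(\alpha^2)$. Hence $n=\Omega(\log(1/\beta)/\alpha^2)$, and $n\ge\log(2/\beta)/(120\eps\alpha)$ under privacy. This completes the proof when $\sigma>1/2$.

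\emph{The term in $\sigma$, for $\sigma\le1/2$.} We use translates of a smoothed version of \cite[Example 1]{DDFS25}. Let $\gamma=10\alpha$, $s=50\gamma\sigma$ and $N=\lfloor1/(300s)\rfloor$, so that $N\ge1/\sigma$ for small $\alpha$. For $0\le j<N$, let $x_j=3js$. The $j$-th distribution spreads mass $1-\gamma$ uniformly on $\{y<x\}$, and mass $\gamma/2$ uniformly on each of the blocks
\[
[x_j,x_j+s]\times[0.5,0.51]\qquad\text{and}\qquad[x_j+s,x_j+2s]\times[0.99,1].
\]
These distributions are $\sigma$-smooth and pairwise within total variation distance $\gamma$. Since $x_j+2s\le0.01$, the smallest monotone region containing both blocks earns at least $\gamma(0.49+0.98)/2=0.735\gamma$.

Let $t(A)=\sup\{x:(x,3/4)\in A\}$, with $\sup\emptyset=-\infty$. If $t(A)<x_j$, the first block never trades and $A$ earns at most $\gamma/2$. If $t(A)>x_j+2s$, the buyer pays at most $3/4$ on the second block, and $A$ earns at most $\gamma(0.51+0.75)/2=0.63\gamma$. So loss at most $\alpha$ requires $t(A)\in[x_j,x_j+2s]$. These intervals are disjoint, and Lemma~\ref{lem:testing}(b) gives $n\ge\log(1/(\sigma\beta))/(120\eps\alpha)$.
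\end{proof}

\subsection{Mechanisms on a Fine Grid}\label{sec:grids}

In this section and the next, $\cD$ is arbitrary. Let $\cD_s$ and $\cD_b$ be its seller and buyer marginals, let $\mathcal L$ be Lebesgue measure on $[0,1]$, and put
\[
\lambda=\tfrac13(\mathcal L+\cD_s+\cD_b).
\]

\begin{definition}
A partition $\cI$ of $[0,1]$ into intervals $I_1<\dots<I_K$ is \emph{$m$-fine} if $K\le8m$ and each $I_i$ either is a single point or has $\lambda(I_i)\le3/m$. Its \emph{cells} are the sets $I_i\times I_j$ with $i<j$. We denote by $\cC$ the set of cells and by $\MI$ the family of monotone unions of cells.
\end{definition}

A region in $\MI$ is determined by a lattice path, so $|\MI|\le4^K$. In a fine partition every interval has length at most $9/m$. For a cell $c=I_i\times I_j$, let $b_c=\E\,r(c,v)$ be its expected rent. The definition of $r$ gives
\begin{equation}\label{eq:spread}
b_c\le\cD_s(I_i)\,\mathcal L(I_j)+\mathcal L(I_i)\,\cD_b(I_j)\le9\lambda(I_i)\lambda(I_j).
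\end{equation}
Thus the expected rents are dominated by a product measure, however correlated the valuations are.

\begin{lemma}\label{lem:disc}
If $\cI$ is $m$-fine, then $\max_{\MI}\Pi\ge\sup_\M\Pi-1323/m$.
\end{lemma}
\begin{proof}
Given $A\in\M$, let $A^+\in\MI$ be the union of the cells that meet $A$. On every cell we have $y>x$ and $\one_{A^+}\ge\one_A$. Outside the cells we have $y-x\le9/m$. So the surplus of $A^+$ is at least that of $A$ minus $9/m$.

Call a cell \emph{split} if it meets both $A$ and its complement. The expected rent of $A^+$ exceeds that of $A$ by at most the sum of $b_c$ over split cells. If $I_i\times I_j$ meets $A$, then $I_{i-k}\times I_{j+k}\subseteq A$ for all $k\ge1$. So there is at most one split cell for each value of $i+j$, and at most $16m$ in all. By \eqref{eq:spread}, those in which neither side is a point contribute at most $16m\cdot81/m^2=1296/m$. If $I_i$ is a point, its column has at most one split cell, and that cell has $b_c\le\cD_s(I_i)\cdot9/m$. These columns contribute at most $9/m$ in total, and the same holds for rows. The four errors sum to $1323/m$.
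\end{proof}

\subsection{Relative Convergence}\label{sec:conv}

Fix an $m$-fine partition $\cI$, a maximizer $A^\star$ of $\Pi$ over $\MI$, and an i.i.d.\ sample $v_1,\dots,v_n$. A hat denotes the average over the sample. We show that every region whose empirical profit is close to that of $A^\star$ is nearly optimal.

\begin{theorem}\label{thm:relative}
With probability at least $1-\beta$, every $A\in\MI$ satisfies
\[
\Pi(A^\star)-\Pi(A)\le2\big(\hat\Pi(A^\star)-\hat\Pi(A)\big)+\frac{288\rho(n)}n+9\sqrt{\frac{\log(2/\beta)}n}+\frac{23m+2\log(2/\beta)}n .
\]
\end{theorem}

The first ingredient is that weights spread out as in \eqref{eq:spread} converge at the matching rate.

\begin{lemma}\label{lem:kernel}
Let $(k_c)_{c\in\cC}$ be nonnegative functions with $\sum_ck_c(v)\le9$ for all $v$, and $\E k_c\le9\lambda(I_i)\lambda(I_j)$ for each $c=I_i\times I_j$. Then
\[
\E\max_{A\in\MI}\Big|\sum_{c\subseteq A}(\hat k_c-\E k_c)\Big|\le\frac{36\rho(n)}n .
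\]
\end{lemma}
\begin{proof}
Write $k_{ij}=k_{I_i\times I_j}$ for $i<j$, and $k_{ij}=0$ otherwise. Given $v$, we draw a mark $\chi$ and a pair of indices. With probability $k_{ij}(v)/9$, set $\chi=1$ and take $(i,j)$. With the remaining probability, set $\chi=0$ and take $(i,j)$ with probability proportional to $\lambda(I_i)\lambda(I_j)-\E k_{ij}/9$. Averaged over $v$, the pair $(i,j)$ has probability exactly $\lambda(I_i)\lambda(I_j)$.

Tile the unit square, in the same order as $\cI$, by rectangles with sides $\lambda(I_i)$ and $\lambda(I_j)$. Let $Z$ be uniform in the rectangle of the chosen pair. Then $Z$ is uniform in the square. Each $A\in\MI$ corresponds to a monotone union $\tilde A$ of rectangles, and $\sum_{c\subseteq A}k_c(v)=9\,\E[\chi\one_{\tilde A}(Z)\mid v]$. Do this independently for each sample. Symmetrization, Jensen's inequality and contraction give
\[
\E\max_A\sum_{c\subseteq A}(\hat k_c-\E k_c)\le\frac{18}n\,\E\max_A\sum_{l=1}^n\xi_l\chi_l\one_{\tilde A}(Z_l)\le\frac{18\rho(n)}n .
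\]
The opposite deviation obeys the same bound. Both maxima are nonnegative because $\emptyset\in\MI$, so we may add them.
\end{proof}

The surplus need not satisfy the hypothesis of Lemma~\ref{lem:kernel}. The second ingredient moves it to cells where it does.

\begin{lemma}\label{lem:flow}
There are functions $s$, $(k_c)_{c\in\cC}$ and $\ell$ such that, for all $A\in\MI$ and all $v$,
\[
\prof(A,v)=s(v)+\sum_{c\subseteq A}\big(k_c(v)-r(c,v)\big)-\ell(A,v),
\]
and the following properties hold:
\begin{enumerate}
\item[(i)] $k_c\ge0$, $\sum_ck_c\le1$ and $\E k_c\le b_c$;
\item[(ii)] $0\le\ell(A,v)\le1$ and $\E\,\ell(A,v)\le\Pi(A^\star)-\Pi(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w(v)=y-x\in(0,1]$ if $v$ lies in a cell, and $w(v)=0$ otherwise. Put $a_c=\E[w(v)\one_c(v)]$ and $a=\sum_ca_c$. By \eqref{eq:rent}, $\Pi(A)=\sum_{c\subseteq A}(a_c-b_c)$ for $A\in\MI$.

Build a network with a left and a right copy of $\cC$. The source feeds left node $c$ with capacity $a_c$, and right node $d$ feeds the sink with capacity $b_d$. An arc of infinite capacity joins $c=I_i\times I_j$ to $d=I_{i'}\times I_{j'}$ whenever $i'\le i$ and $j'\ge j$. Consider a finite cut with left nodes $X$ and right nodes $Y$ on the source side. Then $Y$ includes all cells of the smallest region $A\in\MI$ that contains the cells of $X$. So the capacity of the cut is at least $\sum_{c\not\subseteq A}a_c+\sum_{d\subseteq A}b_d=a-\Pi(A)$. Equality holds when $X$ and $Y$ both consist of the cells of $A$. By the max-flow min-cut theorem, there is a flow of value $a-\Pi(A^\star)$. Let $F(c,d)$ be the amount it sends from $c$ to $d$.

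If $v$ lies in a cell $c$ with $a_c>0$, set $k_d(v)=w(v)F(c,d)/a_c$ for each $d$. Otherwise set $k_d(v)=0$. The capacity constraints give $\sum_dk_d\le w$ and $\E k_d=\sum_cF(c,d)\le b_d$, which proves (i). Now define
\[
s=w-\sum_dk_d\ge0,\qquad \ell(A,v)=s(v)+\sum_{d\subseteq A}k_d(v)-w(v)\one_A(v).
\]
The claimed identity follows from \eqref{eq:rent}. If $v\in A$, all flow out of the cell of $v$ goes to cells of $A$, so $\ell(A,v)=0$. If $v\notin A$, then $0\le\ell(A,v)\le w(v)$. Finally, $\E s$ is $a$ minus the value of the flow, that is, $\E s=\Pi(A^\star)$. Hence
\[
\E\,\ell(A,v)\le\Pi(A^\star)+\sum_{d\subseteq A}(b_d-a_d)=\Pi(A^\star)-\Pi(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Let $\psi(A,v)=\sum_{c\subseteq A}(k_c(v)-r(c,v))\in[-2,1]$. Write $\psi(A)$ and $\ell(A)$ for expectations, and let $U=\max_A|\hat\psi(A)-\psi(A)|$. By \eqref{eq:spread} and Lemma~\ref{lem:flow}(i), Lemma~\ref{lem:kernel} applies to both $(k_c)$ and $(r(c,\cdot))$. So $\E U\le72\rho(n)/n$. One sample changes $U$ by at most $3/n$. By McDiarmid's inequality, with probability at least $1-\beta/2$,
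\[
U\le72\rho(n)/n+3\sqrt{\log(2/\beta)/(2n)} .
\]

A random variable $X\in[0,1]$ satisfies $\E e^{-X}\le1-\E X/2\le e^{-\E X/2}$. Markov's inequality therefore gives $\Prb\big(\hat\ell(A)\le\ell(A)/2-t/n\big)\le e^{-t}$ for each $A$. Take $t=8m\log4+\log(2/\beta)$. By a union bound, with probability at least $1-\beta/2$ we have $\hat\ell(A)\ge\ell(A)/2-t/n$ for all $A\in\MI$. Also $\hat\ell(A^\star)=\ell(A^\star)=0$ almost surely, by Lemma~\ref{lem:flow}(ii).

Let $\Gamma=\Pi(A^\star)-\Pi(A)=\psi(A^\star)-\psi(A)+\ell(A)$. On these events,
\[
\hat\Pi(A^\star)-\hat\Pi(A)=\hat\psi(A^\star)-\hat\psi(A)+\hat\ell(A)\ge\Gamma-\frac{\ell(A)}2-2U-\frac tn\ge\frac\Gamma2-2U-\frac tn ,
\]
where the last step is again Lemma~\ref{lem:flow}(ii). Rearranging proves the theorem.
\end{proof}

\subsection{Finding a Fine Grid Privately}\label{sec:partition}

As in \cite{DNRR15}, we sweep the line and cut when enough points have been passed. We use a continuous stopping rule, so that no resolution has to be chosen in terms of $\sigma$.

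From each sample $v_k$ form a number $z_k$, equal with probability $1/3$ each to its seller value, its buyer value, or a fresh uniform number. The $z_k$ are i.i.d.\ with law $\lambda$. Set $\eta=\eps/3$, $\tau=n/(4m)$ and $t_0=0$. In round $j=1,\dots,8m$, do the following.
\begin{enumerate}
\item For $t\in[t_{j-1},1]$, let $N_j(t)=|\{k:t_{j-1}\le z_k<t\}|$ and $\Lambda_j(t)=\int_{t_{j-1}}^te^{\eta(N_j(s)-\tau)}\,ds$.
\item Draw a fresh $W_j>0$ with $\Prb(W_j>w)=1/(1+w)$.
\item If $\Lambda_j(1)>W_j$, let $t_j$ solve $\Lambda_j(t_j)=W_j$. Otherwise set $t_j=1$ and halt, returning the partition $[t_0,t_1),\dots,[t_{j-1},1]$.
\end{enumerate}
If no round halts, return the trivial partition. Each $\Lambda_j$ is piecewise linear, so after sorting the procedure takes $O(n+m)$ operations.

\begin{lemma}\label{lem:partition}
The procedure is $\eps$-private. If $\cD$ is $\sigma$-smooth and
\[
n\ge8m\log\frac{2m}\beta+\frac{24m}\eps\log\frac{32m^2}{\sigma\beta},
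\]
then its output is $m$-fine with probability at least $1-\beta$.
\end{lemma}
\begin{proof}
\emph{Privacy.} Fix the coins that produce the $z_k$, so that changing one sample changes at most one $z_k$. The density of the sequence $(t_1,t_2,\dots)$ is a product with one factor per round. The factor of round $j$ is
\[
\frac{e^{\eta(N_j(t_j)-\tau)}}{(1+\Lambda_j(t_j))^2}\quad\text{if }t_j<1,\qquad\qquad\frac1{1+\Lambda_j(1)}\quad\text{if }t_j=1 .
\]
It depends only on the points in $[t_{j-1},t_j)$. With $\tau$ fixed, inserting a point therefore affects at most one factor. It multiplies both $e^{\eta N_j(t_j)}$ and $1+\Lambda_j(t_j)$ by numbers in $[1,e^\eta]$, so it multiplies the density by a number in $[e^{-2\eta},e^\eta]$. A replacement is a deletion and an insertion, so it changes the density by a factor of at most $e^{3\eta}=e^\eps$.

\emph{Fineness.} The density of $\lambda$ is at most $1/\sigma$. Divide $[0,1]$ into consecutive intervals $Q_1,\dots,Q_m$ of $\lambda$-mass $1/m$. Each has length at least $\sigma/m$. Consider the event that every $Q_i$ contains at least $2\tau$ points and that, for all $j\le8m$,
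\[
e^{-\eta\tau/2}<W_j<(\sigma/m)\,e^{\eta\tau}.
\]
We have $\Prb(W_j\le w)\le w$ and $\Prb(W_j\ge w)\le1/w$. Together with the Chernoff bound, this shows that the event fails with probability at most $me^{-n/(8m)}+(16m^2/\sigma)e^{-\eps n/(24m)}\le\beta$. Assume that it holds.

If $t_j<1$, then $e^{-\eta\tau/2}<\Lambda_j(t_j)\le e^{\eta(N_j(t_j)-\tau)}$, so round $j$ passes more than $\tau/2=n/(8m)$ points. This cannot happen $8m$ times, so the procedure halts with at most $8m$ intervals. Suppose that $[t_{j-1},t_j]$ has mass larger than $3/m$. It then contains two consecutive intervals $Q_i$ and $Q_{i+1}$, and $N_j\ge2\tau$ inside $Q_{i+1}$. Hence $\Lambda_j(t_j)\ge(\sigma/m)e^{\eta\tau}>W_j$. This is impossible, since $\Lambda_j(t_j)\le W_j$ in every round.
\end{proof}

\subsection{An Optimal and Computationally Efficient Private Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:upper}
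There are an absolute constant $C$ and an $\eps$-private algorithm, with parameters $\alpha\in(0,1/2]$ and $\eps>0$, that has the following property for all $\beta\in(0,1/2]$ and $\sigma\in(0,1]$. It is $(\alpha,\beta)$-optimal for profit on every $\sigma$-smooth distribution whenever the number of samples is at least
\[
C\left(\frac{\log^{3/2}(1/\alpha)+\log(1/\beta)}{\alpha^2}+\frac1{\eps\alpha^2}+\frac{\log(1/(\sigma\beta))}{\eps\alpha}\right).
\]
On $n$ samples it performs $O(n\log n+\alpha^{-2})$ operations on real numbers.
\end{theorem}
\begin{proof}
Let $m=\lceil3000/\alpha\rceil$, and split the sample into two halves; in this proof $n$ is the size of each half. Compute a partition $\cI$ from the first half as in Section~\ref{sec:partition}. Then run the exponential mechanism on $\MI$, with the empirical profit on the second half as the score. A changed entry lies in only one half, so the algorithm is $\eps$-private.

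Apply Lemma~\ref{lem:partition}, then Theorem~\ref{thm:relative} and \eqref{eq:em} conditionally on $\cI$, each with failure probability $\beta/3$. The hypothesis of Lemma~\ref{lem:partition} holds for large $C$, because $m\log m=O(1/\alpha^2)$. Using also Lemma~\ref{lem:disc} and Proposition~\ref{prop:matching}, with probability at least $1-\beta$ the loss is at most
\[
\frac\alpha2+O\left(\frac{m+\log(1/\beta)}{\eps n}+\frac{\log^{3/4}(en)}{\sqrt n}+\sqrt{\frac{\log(1/\beta)}n}+\frac{m+\log(1/\beta)}n\right).
\]
For large $C$, this is at most $\alpha$.

It remains to sample efficiently, which we do as in \cite{TW03,DFLS26}. A region in $\MI$ is a sequence $j_1\le\dots\le j_K$ with $i<j_i\le K+1$, where column $i$ consists of the cells $I_i\times I_j$ with $j\ge j_i$. By \eqref{eq:rent} the score is additive over cells, so it has the form $\sum_iq_i(j_i)$. All values $q_i(j)$ can be found by locating the samples and taking prefix sums, in $O(n\log K+K^2)$ operations. Put $T_{K+1}\equiv1$ and
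\[
T_i(j)=\sum_{j'=\max(j,\,i+1)}^{K+1}e^{\eps nq_i(j')/4}\,T_{i+1}(j').
\]
These take $O(K^2)$ operations in total. Starting from $j_0=1$, draw each $j_i$ with probability proportional to its term in $T_i(j_{i-1})$. The product of these probabilities telescopes to the law of the exponential mechanism.
\end{proof}

\begin{remark}[Weaker assumptions]\label{rem:marginals}
Smoothness was used only to ensure that intervals of $\lambda$-mass $1/m$ have length at least $\sigma/m$. So Theorem~\ref{thm:upper} holds whenever the two marginals have densities at most $1/\sigma$, even if $\cD$ is supported on a curve. If the marginals merely have no atoms, the condition holds for some $\sigma>0$ depending on $\cD$ and $\alpha$. The same algorithm then succeeds once the sample is large enough.
\end{remark}

\begin{remark}[Approximate privacy]
Under $(\eps,\delta)$-differential privacy, one entry moves the output law by at most $\eps+\delta$ in total variation. The proof of Claim~\ref{cl:assouad} then gives $n=\Omega(1/((\eps+\delta)\alpha^2))$. Our proof of the last term of \eqref{eq:main} is specific to pure privacy, and we do not determine its analogue for $\delta>0$.
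\end{remark}

\subsection{Learning Without Privacy}

In the stochastic online problem of \cite{DDFS25}, the broker chooses a mechanism in each of $T$ rounds and then observes an i.i.d.\ valuation. The regret is the expected sum of the losses.

\begin{theorem}\label{thm:nonprivate}
Over all distributions on $[0,1]^2$, for $\beta\le1/4$ and small $\alpha$, the non-private sample complexity of profit maximization is $\Theta\big((\log^{3/2}(1/\alpha)+\log(1/\beta))/\alpha^2\big)$. The minimax regret is $\Theta(\sqrt T\log^{3/4}T)$. Both lower bounds hold already for $1/2$-smooth distributions.
\end{theorem}
\begin{proof}
Let $m=\lceil3000/\alpha\rceil$, and form $z_1,\dots,z_n$ from the first half of the sample as before. Make every $\lceil n/m\rceil$-th order statistic a one-point interval, and let the gaps be the remaining intervals. There are at most $2m+1$ intervals, and each gap contains at most $n/m$ of the $z_k$. By the DKW inequality, all gaps have $\lambda$-mass at most $3/m$, except with probability $2e^{-2n/m^2}$. So the partition is $m$-fine. Output the maximizer over $\MI$ of the empirical profit on the second half. Lemma~\ref{lem:disc} and Theorem~\ref{thm:relative} give the upper bound on the sample complexity, and Theorem~\ref{thm:lower} gives the lower bound.

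In round $t$, run this algorithm on the past valuations with $\beta=1/t$ and $\alpha$ a large multiple of $\log^{3/4}(t)/\sqrt t$. The expected losses sum to $O(\sqrt T\log^{3/4}T)$. Conversely, draw $\cD_u$ as in Claim~\ref{cl:log}, with $m=\lceil\sqrt{T/\zeta}\rceil$. Losses are nonnegative, so each of the $T$ rounds has expected loss at least $c_2\log^{3/4}(m)/(2m)$.
\end{proof}

\section{Gain-From-Trade Maximization}

For this objective, every budget-balanced mechanism is dominated by a fixed price \cite[Proposition 2]{DFLS26}. So the algorithm outputs a price $p$, which earns $\gft(p,v)=(y-x)\one\{x\le p\le y\}$, and the loss is measured against the best price.

\begin{theorem}\label{thm:gft}
For $\beta\le1/4$, $\sigma\le1/2$, $\eps>0$ and small $\alpha$, the sample complexity of $\eps$-private gain-from-trade maximization on $\sigma$-smooth distributions is
\[
\Theta\left(\frac{\log(1/\beta)}{\alpha^2}+\frac{\log(1/(\alpha\sigma\beta))}{\eps\alpha}\right).
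\]
\end{theorem}
\begin{proof}
\emph{Lower bound, first term.} Put density $3/2$ on $\{y<x\}$, density $1\pm\gamma$ on $\{0\le x\le y\le1/2\}$, and density $1\mp\gamma$ on $\{1/2\le x\le y\le1\}$, where $\gamma=64\alpha$. A price $p\le1/2$ earns $(1\pm\gamma)\,p(1/2-p)/4$, whose maximum is $(1\pm\gamma)/64$. Prices above $1/2$ behave symmetrically. So a price in the wrong half loses at least $2\alpha$. The KL divergence is $O(\alpha^2)$, and Lemma~\ref{lem:testing}(a) applies.

\emph{Lower bound, second term.} Let $\gamma=5\alpha$ and $s=50\gamma\sigma$. Choose $N=\Omega(1/(\alpha\sigma))$ disjoint intervals $[p_j-s,p_j+s]$ in $[0.49,0.51]$. The $j$-th distribution spreads mass $1-\gamma$ uniformly on $\{y<x\}$, and mass $\gamma/2$ uniformly on each of $[p_j-s,p_j]\times[0.99,1]$ and $[0,0.01]\times[p_j,p_j+s]$. It is $\sigma$-smooth, and the price $p_j$ earns at least $0.48\gamma$. A price outside $[p_j-s,p_j+s]$ misses one block and earns at most $0.255\gamma$, so it loses more than $\alpha$. Now apply Lemma~\ref{lem:testing}(b).

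\emph{Upper bound.} Write $\gft(p,v)=(y-x)_+\one\{x\le p\}-(y-x)_+\one\{y<p\}$. As $p$ varies, each indicator selects a prefix of the sorted sample. By symmetrization and Doob's inequality, the largest estimation error over all $p$ has mean at most $8/\sqrt n$. By McDiarmid's inequality, it is $O(\sqrt{\log(1/\beta)/n})$ with probability at least $1-\beta/2$. The same formula shows that the expected gain is $(2/\sigma)$-Lipschitz in $p$. So, as in \cite{DFLS26}, we run the exponential mechanism on a grid of step $\alpha\sigma/8$, and conclude by \eqref{eq:em}.
\end{proof}

\appendix
\section{Concentration Bounds}\label{app:tools}

We use the following standard facts; see \cite{BLM13,Massart90,Tsybakov09}.
\begin{itemize}
\item \emph{Symmetrization.} For a uniformly bounded class of functions $f$ and an i.i.d.\ sample, $\E\sup_f\pm(\hat f-\E f)\le\frac2n\E\sup_f\sum_k\xi_kf(v_k)$. The same holds with absolute values on both sides.
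\item \emph{Contraction.} For bounded $T\subseteq\mathbb R^n$ and $a_k\in[0,1]$, $\E\sup_{t\in T}\sum_k\xi_ka_kt_k\le\E\sup_{t\in T}\sum_k\xi_kt_k$. In particular, dropping terms does not increase the expected supremum.
\item \emph{Bounded differences.} If a function $X$ of $n$ independent variables changes by at most $d$ when one of them changes, then $\mathrm{Var}(X)\le nd^2/4$ and $\Prb(X\ge\E X+t)\le e^{-2t^2/(nd^2)}$ (McDiarmid).
\item \emph{Chernoff.} A binomial variable with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$.
\item \emph{Doob.} For fixed $a_k\in[-1,1]$, $\E\max_j|\sum_{k\le j}\xi_ka_k|\le2\sqrt n$.
\item \emph{DKW.} The empirical distribution function of $n$ i.i.d.\ real variables is uniformly within $t$ of the true one, except with probability $2e^{-2nt^2}$.
\item \emph{Bretagnolle--Huber.} For any two distributions, $\mathrm{TV}^2\le1-e^{-\mathrm{KL}}$.
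\end{itemize}

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:testing}]
Let $E_j$ be the set of outputs with loss at most $\alpha$ on $\cD_j$. These sets are disjoint.

(a) The laws of the two samples are at total variation distance at least $1-2\beta$. By the Bretagnolle--Huber inequality, $e^{-n\,\mathrm{KL}(\cD_1\|\cD_2)}\le4\beta(1-\beta)$, which is at most $\beta^{1/5}$ for $\beta\le1/4$.

(b) Couple samples from $\cD_1$ and $\cD_j$ so that they differ in at most $\gamma n$ entries in expectation. With probability at least $3/4$, they differ in at most $4\gamma n$ entries. Apply the definition of privacy once for each such entry. On $\cD_1$, the output then lies in $E_j$ with probability at least $e^{-4\eps\gamma n}(3/4-1/4)$. Summing over $j\ge2$ gives $e^{4\eps\gamma n}\ge(N-1)/(2\beta)\ge(N/\beta)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
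For a set $Q$ of squares, let $R(Q)=\E\max_A\sum_{c\in Q,\,c\subseteq A}\xi_c$, where $A$ ranges over monotone unions of squares. By contraction, $0\le R(Q)\le R_m$. Let $N=m^2$, and throw $N$ uniform points with random signs.

A monotone region splits at most $2m$ squares, one for each value of $i+j$, as in Lemma~\ref{lem:disc}. The set of split squares is a difference of two monotone unions of squares, so there are at most $16^m$ possible sets. The number $X$ of points in any one of them satisfies $\E e^X\le e^{2(e-1)m}$. Hence the largest of these numbers has mean at most $m\log16+2(e-1)m\le7m$.

Replace each region by the union of the squares it contains, and group together the $l$-th points of all squares. If $Q_l$ is the set of squares with at least $l$ points, we obtain
\begin{equation}\label{eq:layers}
\rho(N)\le7m+\sum_{l\ge1}\E R(Q_l).
\end{equation}

We claim that a uniformly random set $Q$ of $s\le N/4$ squares has $\E R(Q)\le2\rho(3s)$. Draw uniform points until $s$ distinct squares are hit. The expected number of draws is at most $4s/3$, so $3s$ draws suffice with probability at least $1/2$. By symmetry, the set $Q$ of the squares hit is uniform and independent of the number of draws. When $3s$ draws suffice, contraction shows that the expected maximum for the first $3s$ points is at least $R(Q)$. That maximum is always nonnegative, and the claim follows.

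Given its size, $Q_l$ is uniformly random. For $l\ge4$ we have $|Q_l|\le N/4$, and $\E|Q_l|\le N\binom NlN^{-l}\le N/l!$. The claim, Proposition~\ref{prop:matching} and Jensen's inequality give
\[
\E R(Q_l)\le2C_0\sqrt{3N/l!}\,\log^{3/4}(eN).
\]
Choose a constant $l_0\ge3$ with $\sum_{l>l_0}2C_0\sqrt{3/l!}\le c_0/2$. Then \eqref{eq:layers} and Proposition~\ref{prop:matching} yield $l_0R_m\ge\frac{c_0}2\,m\log^{3/4}(em^2)-7m$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rent}]
The first integral in $r$ contributes $\int_0^1\sum_{k:\,y_k\ge t}\xi_k\one_A(x_k,t)\,dt$. Fix $t$, and order the indices with $y_k\ge t$ by increasing $x_k$. Those with $(x_k,t)\in A$ form a prefix. By Doob's inequality, the supremum over $A$ of the absolute value of the integrand has mean at most $2\sqrt n$. Integrate over $t$. The second integral in $r$ is symmetric.
\end{proof}

\end{document}
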